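\documentclass[a4paper, 11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}

\newcommand{\jump}{\operatorname{jump}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{$b$-continuity holds on AT-free graphs\\ and obeys a trichotomy on $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is a \emph{b-coloring} if each of its classes has a vertex with a neighbor in every other class. The \emph{b-spectrum} of a graph is the set of all $k$ for which it has a b-coloring with $k$ colors, and the graph is \emph{b-continuous} if this set is an interval. We call the largest difference between consecutive elements of the b-spectrum the \emph{jump} of the graph.

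We show that a jump larger than $d$ forces an asteroidal set of size $d+2$ of a special kind. This criterion and matching constructions give the following results.
\begin{enumerate}
\item All AT-free graphs and all distance-hereditary graphs are b-continuous. For $a\geq 2$, graphs with asteroidal number at most $a$ have jump at most $a-1$, and this is best possible.
\item For every graph $H$ we determine how large the jump of an $H$-free graph can be. In particular, all $H$-free graphs are b-continuous if and only if $H$ is an induced subgraph of $P_4$ or of $P_3+P_1$.
\item The lexicographic product of two b-continuous graphs need not be b-continuous, even when the second factor is $K_2$. This answers two questions of Linhares Sales, Sampaio and Silva.
\end{enumerate}
\end{abstract}

\section{Introduction}

Given a proper coloring of a graph $G$, call a vertex \emph{dominating} if its closed neighborhood meets every color class. A class without a dominating vertex can be eliminated, by sending each of its vertices to another class in which it has no neighbor. The colorings at which this heuristic stops are the \emph{b-colorings}, introduced by Irving and Manlove~\cite{IM}. Their possible numbers of colors form the \emph{b-spectrum} $S_b(G)$. Its minimum is the chromatic number $\chi(G)$, and its maximum is the \emph{b-chromatic number} $\chi_b(G)$.

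The graph $G$ is \emph{b-continuous} if $S_b(G)$ contains all integers between these two values. To measure how badly this can fail, let $\jump(G)$ be the largest difference between two consecutive elements of $S_b(G)$, with $\jump(G)=1$ if $|S_b(G)|=1$. Thus $G$ is b-continuous if and only if $\jump(G)=1$.

The cube has b-spectrum $\{2,4\}$~\cite{IM}. Kratochv\'{\i}l, Tuza and Voigt~\cite{KTV} show that $K_{r,r}$ minus a perfect matching has b-spectrum $\{2,r\}$, and Barth, Cohen and Faik~\cite{BCF} prove that every nonempty finite set of integers greater than one is a b-spectrum. Positive results have been obtained one class at a time. They cover chordal graphs~\cite{Faik,KKV}, cographs and $P_4$-sparse graphs~\cite{BDMMV}, $P_4$-tidy graphs~\cite{BBK}, and graphs of girth at least eight~\cite{LS,IS}.

Our starting point is the work of Bonomo, Schaudt, Stein and Valencia-Pabon~\cite{BSSV}. They prove that graphs with stability at most two are b-continuous, and deduce the same for tree-cographs. Their proof views a coloring as a matching of the complement and augments along a shortest path, so it depends on all classes having at most two vertices. We give a criterion that places no bound on the size of the classes.

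A stable set $A$ is \emph{asteroidal} if, for every $a\in A$, the set $A\setminus\{a\}$ lies in a single component of $G-N[a]$. The \emph{asteroidal number} of $G$ is the largest size of such a set, and $G$ is \emph{AT-free} if it has no asteroidal triple~\cite{LB}. The AT-free graphs include all graphs with stability at most two and all cocomparability graphs, hence all cographs and all interval, permutation and trapezoid graphs. A graph is \emph{distance-hereditary} if each of its connected induced subgraphs preserves distances. It is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We write $+$ for disjoint union and $[n]$ for $\{1,\dots,n\}$.

\medskip

The sections are arranged as follows. In Section~\ref{sec:red}, we attach an element of the b-spectrum to every proper coloring.

In Section~\ref{sec:ast}, we follow this element as the coloring changes, and obtain our main upper bound on the jump (Theorem~\ref{thm:main}). It implies that AT-free graphs and distance-hereditary graphs are b-continuous, and it contains both b-continuity theorems of~\cite{BSSV}. It does not contain the results on chordal graphs, $P_4$-sparse graphs or graphs of large girth.

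In Section~\ref{sec:grid}, we show that the bound is sharp. The same examples answer in the negative Questions~1 and~2 of Linhares Sales, Sampaio and Silva~\cite{LSS} on lexicographic products.

Finally, in Section~\ref{sec:hfree}, we determine for every graph $H$ how large the jump of an $H$-free graph can be (Theorem~\ref{thm:tri}). The graphs $H$ that force b-continuity are the induced subgraphs of $P_4$ and of $P_3+P_1$. These are also the polynomial cases in the dichotomy of Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger~\cite{KKTW} for the chromatic number of $H$-free graphs. The analogous dichotomy for computing $\chi_b$, due to Ahn et al.~\cite{Ahn}, has only the induced subgraphs of $P_4$ as its polynomial cases.

\section{b-colorings and reductions}\label{sec:red}

From now on, a \emph{coloring} of $G$ is a partition of $V(G)$ into nonempty stable sets, its \emph{classes}. A coloring $\cQ$ is a \emph{reduction} of a coloring $\cP$ if every class of $\cQ$ contains a class of $\cP$. In that case we choose one such class inside each $Q\in\cQ$ and call it the \emph{anchor} of $Q$. The classes of $\cP$ that are not anchors may be scattered over several classes of $\cQ$. Let
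\[
\rho(\cP)=\min\{|\cQ| : \cQ \text{ is a reduction of } \cP\}.
\]
Every coloring is a reduction of itself, so $\rho(\cP)\leq|\cP|$.

Let $F$ be a nonempty stable set that contains no class of $\cP$. To \emph{extract} $F$ means to replace $\cP$ by the coloring $\{P\setminus F : P\in\cP\}\cup\{F\}$.

\begin{lemma}\label{lem:rho}
Let $\cP$ be a coloring of a graph $G$.
\begin{enumerate}[(a)]
\item $\rho(\cP)\in S_b(G)$.
\item If $\cP$ is a b-coloring, then $\rho(\cP)=|\cP|$.
\item If $\cP'$ arises from $\cP$ by an extraction, then $\rho(\cP')\leq\rho(\cP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a reduction of $\cP$ with the fewest classes. If one of its classes had no dominating vertex, we could eliminate it. The other classes would only grow, so we would obtain a smaller reduction. Hence this reduction is a b-coloring.

For (b), suppose $\cQ$ is a reduction with $|\cQ|<|\cP|$. Then some $P\in\cP$ is not an anchor. A dominating vertex of $P$ has a neighbor in every anchor, and thus in its own class of $\cQ$, which is impossible.

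For (c), note that every class of $\cP$ contains a class of $\cP'$. So every reduction of $\cP$ is a reduction of $\cP'$.
\end{proof}

\section{b-continuity and asteroidal sets}\label{sec:ast}

\begin{definition}
An \emph{asteroidal star of order $k$} in $G$ consists of two distinct non-adjacent vertices $x,y$ and a set $R\subseteq N(x)\setminus N[y]$ of size $k$ such that $R\cup\{y\}$ is asteroidal.
\end{definition}

The vertices of such a star induce $K_{1,k}+P_1$. Subsets of asteroidal sets are asteroidal, so a star of order $k$ contains stars of all smaller orders.

\begin{theorem}\label{thm:main}
Let $d\geq1$. If $G$ has no asteroidal star of order $d+1$, then $\jump(G)\leq d$.
\end{theorem}

For distinct non-adjacent vertices $y$ and $x$, let $C(y,x)$ be the vertex set of the component of $G-N[y]$ that contains $x$. We will use induction on the size of these sets. Their nesting is also the basis of the algorithms of Broersma, Kloks, Kratsch and M\"uller~\cite{BKKM} for stable sets in AT-free graphs. We need it in the following form.

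\begin{lemma}\label{lem:near}
Let $x,y$ be distinct non-adjacent vertices, and let $L\subseteq N(x)\setminus N[y]$ be stable. Then there are a set $R\subseteq L$ and a map $\pi:L\setminus R\to R$ such that $R\cup\{y\}$ is asteroidal and
\[
|C(\pi(w),w)|<|C(y,x)|\qquad\text{for all } w\in L\setminus R.
\]
\end{lemma}

\begin{proof}
Note that $L\subseteq C(y,x)$. For distinct $z,w\in L$, write $z\to w$ if $w\notin C(z,y)$. Suppose that $z\to w$. Then the connected set $C(z,y)$ avoids $N[w]$, and the connected set $C(z,w)$ avoids $N[y]$. Therefore
\begin{equation}\label{eq:nest}
C(z,y)\subseteq C(w,y)\qquad\text{and}\qquad C(z,w)\subseteq C(y,x)\setminus\{z\}.
\end{equation}
By the first inclusion, $z\to w$ and $w\to u$ imply $z\to u$ whenever $u\neq z$.

Choose $R\subseteq L$ minimal such that for each $w\in L\setminus R$ there is a vertex $\pi(w)\in R$ with $\pi(w)\to w$. The second inclusion in~\eqref{eq:nest} gives the required inequality. If $z\to w$ for some $z,w\in R$, then by transitivity $R\setminus\{w\}$ would contradict the minimality of $R$. Hence $R\setminus\{z\}\subseteq C(z,y)$ for all $z\in R$. Since also $R\subseteq C(y,x)$, the set $R\cup\{y\}$ is asteroidal.
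\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p<q$ are consecutive elements of $S_b(G)$ with $q>p+d$. Call a coloring $\cP$ \emph{low} if $\rho(\cP)\leq p$. By Lemma~\ref{lem:rho},
\begin{itemize}
\item every coloring with at most $p+d$ classes is low, and
\item an extraction turns a low coloring into a low coloring.
\end{itemize}

Let $X,Y$ be distinct classes of a coloring, and let $x\in X$ have no neighbor in $Y$. Transferring $x$ from $X$ to $Y$ is called a \emph{move}. The move is \emph{closing} if $X=\{x\}$, and in that case the empty class is discarded. The \emph{size} of the move is $\min_{y\in Y}|C(y,x)|$.

\begin{claim}\label{cl:move}
Every move turns a low coloring into a low coloring.
\end{claim}

The theorem follows from this claim. Indeed, the coloring into singletons has $\rho=\chi(G)\leq p$, and every coloring can be obtained from it by moves. So all colorings are low. But by Lemma~\ref{lem:rho}(b), a b-coloring with $q$ classes is not low.

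\medskip

To prove the claim, call a move \emph{bad} if it violates it, and assume that a bad move exists. Choose one that is non-closing if possible and, subject to this, has minimum size $s$. This choice has two consequences.
\begin{itemize}
\item[$(i)$] No non-closing move of size less than $s$ is bad.
\item[$(ii)$] If the chosen move is closing, then no non-closing move is bad, and no move of size less than $s$ is bad.
\end{itemize}
Say the chosen move transfers $x$ from $X$ to $Y$ and turns $\cP$ into $\cP'$. Fix $y\in Y$ with $|C(y,x)|=s$. Put $X'=X\setminus\{x\}$ and $Y'=Y\cup\{x\}$, and put $A'=A$ for every other $A\in\cP$. We will build a coloring with at most $p+d$ classes, and pass from it to $\cP'$ by extractions and by moves that are not bad. Then $\cP'$ is low, a contradiction.

\medskip
\noindent\emph{Step 1: a reduction in which $Y$ is an anchor.}
Take a reduction $\cQ$ of $\cP$ with at most $p$ classes, and fix its anchors. If $Y$ is not one of them, extract $Y$ from $\cQ$ and make it the anchor of the new class. In either case, let $Q_Y$ be the class with anchor $Y$, and set $L=N(x)\cap Q_Y$. This set is stable, and it is disjoint from $N[y]$ and from all anchors.

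Let $R$ and $\pi$ be given by Lemma~\ref{lem:near}. The hypothesis on $G$ gives $|R|\leq d$. If $Y$ was extracted, then $L=R=\emptyset$. So in both cases
\begin{equation}\label{eq:count}
|\cQ|+|R|\leq p+d.
\end{equation}

\noindent\emph{Step 2: new classes for the vertices of $L$.}
Let $Z_1,\dots,Z_m$ be the classes of $\cP$ that meet $R$, so $0\leq m\leq|R|$. None of them is an anchor. Each contains a neighbor of $x$, so it differs from $X$ and $Y$ and is a class of $\cP'$.

Partition $L$ into sets $L_1,\dots,L_m$ as follows. A vertex of $L\cap Z_i$ goes to $L_i$. A vertex $w\in L\setminus(Z_1\cup\dots\cup Z_m)$ goes to the set $L_i$ with $\pi(w)\in Z_i$. Let $T_i$ be the set of vertices of $Z_i$ that have a neighbor in $L_i$, and call the vertices of $T_1\cup\dots\cup T_m$ \emph{late}. As $L$ is stable, it contains no late vertex. The sets
\[
W_i=L_i\cup(Z_i\setminus T_i),\qquad i\in[m],
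\]
are stable and pairwise disjoint. They avoid $x$ and all anchors, and $W_i$ contains the nonempty set $R\cap Z_i$.

Let $t\in T_i$, and let $w\in L_i$ be a neighbor of $t$. Then $w\notin Z_i$, so $z=\pi(w)$ lies in $R\cap Z_i$. Since $t\notin N[z]$, we have $C(z,t)=C(z,w)$, and this set has fewer than $s$ vertices. We have shown:
\begin{itemize}
\item[$(iii)$] A move that transfers a vertex of $T_i$ to a class containing $R\cap Z_i$ has size less than $s$.
\end{itemize}

Remove the vertices of $W_1,\dots,W_m$ from their classes in $\cQ$, and add these $m$ sets as new classes. What remains of $Q_Y$ contains no neighbor of $x$, so we put $x$ there, discarding its former class if that becomes empty. Call the resulting coloring $\cQ'$. By~\eqref{eq:count}, it is low. Its classes are of three kinds:
\begin{itemize}
\item for each anchor $A$ with $A'\neq\emptyset$, a class that contains $A'$, which we call \emph{anchored};
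\item the classes $W_1,\dots,W_m$;
\item at most one further class $E$. It can exist only if the chosen move is closing and $X=\{x\}$ is an anchor, and it is then what remains of the class with anchor $X$.
\end{itemize}
Call a class of $\cP'$ \emph{free} if it is neither one of the $Z_i$ nor of the form $A'$ for an anchor $A$. Every vertex of $W_i\setminus Z_i$ belongs to a free class. Every vertex of $E$, and every vertex of an anchored class outside its set $A'$, is late or belongs to a free class.

\medskip
\noindent\emph{Step 3: from $\cQ'$ to $\cP'$.}
We keep the names of the classes as they change. Throughout this step, each anchored class keeps its set $A'$, and each $W_i$ keeps $R\cap Z_i$. So none of these classes is ever emptied.

Assume first that $E$ does not exist or consists of late vertices only. Extract the free classes one after another, which empties no class. Now $W_i=Z_i\setminus T_i$ for each $i$. Move the vertices of each $T_i$ to $W_i$, one at a time. The result is $\cP'$. By $(iii)$, all these moves have size less than $s$. Such a move is closing only if it empties $E$, and then the chosen move is closing too. So by $(i)$ and $(ii)$, none of them is bad.

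Now assume that $E$ contains a vertex of a free class $F$. Then the chosen move is closing. Extract every free class other than $F$, and extract every late vertex of $E$ as a singleton. No class is emptied, because $E$ keeps $E\cap F$. Now $E\subseteq F$. The other vertices of $F$ lie in anchored classes or in the sets $W_i$, so we can transfer them to $E$ by non-closing moves. After this, $W_i=Z_i\setminus T_i$ for each $i$, and we transfer the vertices of each $T_i$ to $W_i$ by moves of size less than $s$. The result is again $\cP'$, and by $(ii)$ none of the moves is bad.

In both cases $\cP'$ is low. This proves Claim~\ref{cl:move}, and with it the theorem.
\end{proof}

An asteroidal star of order $k$ yields an asteroidal set of size $k+1$ and an induced $K_{1,k}+P_1$. So the next two results follow at once.

\begin{theorem}\label{thm:AT}
AT-free graphs are b-continuous. More generally, if $a\geq2$ and $G$ has asteroidal number at most $a$, then $\jump(G)\leq a-1$. In particular, this holds if $G$ has stability at most $a$.
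\end{theorem}

\begin{theorem}\label{thm:star}
If $r\geq2$ and $G$ is $(K_{1,r}+P_1)$-free, then $\jump(G)\leq r-1$.
\end{theorem}

For instance, the b-spectrum of a claw-free graph never misses two consecutive integers between $\chi$ and $\chi_b$. The criterion also applies to classes with large asteroidal sets and large induced stars.

\begin{theorem}\label{thm:DH}
Distance-hereditary graphs are b-continuous.
\end{theorem}

\begin{proof}
Suppose that $x$, $y$ and $\{z,z'\}$ form an asteroidal star in $G$. Take a path from $z$ to $y$ that avoids $N[z']$, and a path from $y$ to $z'$ that avoids $N[z]$. Their vertices induce a connected subgraph in which $z$ and $z'$ have no common neighbor. In $G$ they have the common neighbor $x$, so $G$ is not distance-hereditary. Thus Theorem~\ref{thm:main} applies with $d=1$.
\end{proof}

In a disjoint union or a join of two graphs, an asteroidal star of order two lies in one of the two parts, together with the paths that witness it. Trees and their complements have no such star. Hence neither do tree-cographs, which are built from these by unions and joins, and we recover their b-continuity~\cite{BSSV}.

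\section{Sharpness and lexicographic products}\label{sec:grid}

For positive integers $r,w_1,\dots,w_m$, define the graph $G_r(w_1,\dots,w_m)$ on a grid with $m$ rows and $r$ columns. The cell $(i,j)$ holds a clique of $w_i$ vertices. Vertices of distinct cells are adjacent if and only if the cells lie in different rows and in different columns. So a stable set has at most one vertex in each cell, and it lies in a single row or a single column.

\begin{lemma}\label{lem:grid}
Every b-coloring of $G_r(w_1,\dots,w_m)$ has exactly
\[
rc+\sum_{i=1}^m\max\{w_i-c,0\}
\]
classes, for some integer $c$ with $0\leq c\leq\max_i w_i$.
\end{lemma}

\begin{proof}
Let $c_j$ be the number of classes contained in column $j$. Let $e_i$ be the number of classes contained in row $i$ but in no column. The vertices of the cell $(i,j)$ lie in distinct classes, so
\begin{equation}\label{eq:cover}
c_j+e_i\geq w_i.
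\end{equation}
If this cell contains a dominating vertex, then each of these $c_j+e_i$ classes must meet the cell, and~\eqref{eq:cover} is an equality.

Every class has a dominating vertex. So whenever $c_j>0$, equality holds in~\eqref{eq:cover} for some $i$. It follows that $c_j=\max\{0,w_1-e_1,\dots,w_m-e_m\}$ for every $j$. Call this common value $c$. Likewise, whenever $e_i>0$, equality holds for some $j$, and thus $e_i=\max\{w_i-c,0\}$ for every $i$.
\end{proof}

The graph $G_r(2w,w,w)$ has a b-coloring with $2wr$ classes. To see this, pair the vertices of the first row with those of the other two rows, within each column. Every vertex of the first row is then dominating. Coloring row by row shows that the chromatic number is at most $4w$.

\begin{theorem}\label{thm:sharp}
For $r\geq3$, the graph $G_r(2,1,1)$ is $K_{1,r}$-free, has stability $r$, and has jump $r-1$. Hence the bounds in Theorems~\ref{thm:main}, \ref{thm:AT} and~\ref{thm:star} are best possible.
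\end{theorem}

\begin{proof}
The stability is clearly $r$. A stable set of size $r$ meets every cell of some row or column. Each vertex outside the set therefore has a non-neighbor in it, and so there is no induced $K_{1,r}$.

By Lemma~\ref{lem:grid}, the b-spectrum is contained in $\{4,r+1,2r\}$. It contains $2r$ and the chromatic number, which is at most $4$. So the jump is at least $r-1$, and equality follows from Theorem~\ref{thm:star}.
\end{proof}

The graph $G_3(2,1,1)$ has twelve vertices and b-spectrum $\{4,6\}$. It is the line graph of the multigraph obtained from $K_{3,3}$ by doubling a perfect matching. Thus b-continuity already fails for claw-free perfect graphs with stability three.\footnote{We recall the question of whether claw-free graphs are b-continuous from Alkhateeb's thesis~\cite{Alk}, but have not been able to verify this attribution.}

The lexicographic product $G[K_2]$ arises from $G$ by replacing each vertex by two adjacent copies. Linhares Sales, Sampaio and Silva~\cite{LSS} ask whether $G[H]$ is b-continuous whenever $G$ and $H$ are, and whether this holds at least when $H$ is complete.

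\begin{corollary}
There is a b-continuous graph $G$ such that $G[K_2]$ is not b-continuous.
\end{corollary}

\begin{proof}
Let $G=G_3(2,1,1)+K_5$, so $\chi(G)=5$. In a coloring with more than five classes, no vertex of $K_5$ is dominating. Hence the b-spectra of $G$ and $G_3(2,1,1)$ agree above $5$, and $S_b(G)=\{5,6\}$.

Similarly, $G[K_2]=G_3(4,2,2)+K_{10}$ has chromatic number $10$, and above $10$ its b-spectrum agrees with that of $G_3(4,2,2)$. The latter contains $12$, and by Lemma~\ref{lem:grid} it is a subset of $\{8,10,12\}$. So $S_b(G[K_2])=\{10,12\}$.
\end{proof}

\section{b-continuity of $H$-free graphs}\label{sec:hfree}

We now show that the jump of $H$-free graphs is unbounded for every $H$ not covered by Section~\ref{sec:ast}. Three families of examples suffice.

\subsection{Bipartite graphs and $2P_2$-free graphs}

The first family is the one from~\cite{KTV}.

\begin{lemma}\label{lem:crown}
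The jump is unbounded on $(P_2+2P_1)$-free bipartite graphs.
\end{lemma}

\begin{proof}
Let $r\geq3$. The graph $G_r(1,1)$ is $K_{r,r}$ minus a perfect matching. Its rows form a b-coloring, and so do its columns. By Lemma~\ref{lem:grid}, its b-spectrum is $\{2,r\}$. For every edge, exactly two other vertices are adjacent to neither end, and these two are adjacent. So there is no induced $P_2+2P_1$.
\end{proof}

\begin{lemma}\label{lem:2P2}
The jump is unbounded on $2P_2$-free graphs.
\end{lemma}

\begin{proof}
Let $r\geq2$. Let $\overline G$ consist of a clique $A=\{a_1,\dots,a_r\}$ and a pendant path $a_ib_ic_i$ for each $i\in[r]$. As $\overline G$ has no induced $C_4$, the graph $G$ is $2P_2$-free.

In a b-coloring of $G$, no two classes have a stable union. So at most one class is contained in $A$. Moreover, for each $i$, either $\{b_i,c_i\}$ is a class, or both $\{a_i,b_i\}$ and $\{c_i\}$ are. Suppose the first alternative holds for $i$ and the second for $j$. Then the class of $a_i$ is contained in $A$, so $a_j$ has no neighbor in it. Also, $b_j$ has no neighbor in $\{c_j\}$. Thus $\{a_j,b_j\}$ has no dominating vertex, a contradiction.

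Hence $S_b(G)\subseteq\{r+1,2r\}$. Both values occur: $\chi(G)\leq r+1$, and if the second alternative holds for all $i$, then every $a_i$ and every $c_i$ is dominating.
\end{proof}

\subsection{$C_4$-free graphs}

As with the tight graphs of Havet, Linhares Sales and Sampaio~\cite{HLS}, we use degrees to confine the dominating vertices to a prescribed set $B$. The next lemma prevents a color class from containing more than one vertex of $B$, unless it contains many.

\begin{lemma}\label{lem:gadget}
Let $D\geq2$ and $\ell=2D+6$. There is a $C_4$-free graph $\Gamma$ whose vertex set is partitioned into nonempty cliques $B_1,\dots,B_\ell$ and stable sets $I_1,\dots,I_\ell$ with the following properties, where $B=\bigcup_i B_i$ and $U=\bigcup_m I_m$.
\begin{enumerate}[(a)]
\item Each vertex of $B_i$ has no neighbor in $I_i$, and has a neighbor in $I_m$ for every $m\neq i$.
\item Each vertex of $U$ has exactly one neighbor in $U$, and has neighbors in at most $D+2$ of the cliques $B_i$.
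\item No stable set $J$ with $2\leq|J\cap B|\leq D$ meets $N[v]$ for all $v\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{label} is a pair $(m,T)$ with $m\in[\ell]$, $T\subseteq[\ell]\setminus\{m\}$ and $|T|=D+2$. Two labels $(m,T)$ and $(m',T')$ are \emph{opposed} if $m\neq m'$ and $T\cap T'=\emptyset$. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $m\neq m'$, $i\neq j$, $i\neq m$ and $j\neq m'$, then there are opposed labels $(m,T)$ and $(m',T')$ with $i\in T$ and $j\in T'$.
\end{itemize}
Indeed, the other $2D+2$ elements of $T\cup T'$ can be chosen outside $\{m,m',i,j\}$.

\medskip
\noindent\emph{The set $U$.}
Let $t>\ell$ be a large prime. For each ordered pair $(\sigma,\tau)$ of opposed labels, take a set $U(\sigma,\tau)$ of $4\ell t$ new vertices, called a \emph{block}. We say that this block and its vertices have label $\sigma$. Join $U(\sigma,\tau)$ and $U(\tau,\sigma)$ by a perfect matching. Let $U$ be the union of the blocks, with no further edges inside it. If $u$ has label $(m,T)$, we put $u$ in $I_m$ and write $T(u)=T$. Each $I_m$ is stable.

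Next, we give each pair of vertices of $U$ a \emph{mark} from $[\ell]$, so that for every $i\in[\ell]$:
\begin{itemize}
\item[(M1)] from any at most $\ell$ disjoint subsets of $U$, each of size at least $t$, one can choose one vertex each so that all pairs of chosen vertices have mark $i$;
\item[(M2)] for every $u\in U$ and every block not containing $u$, at least $2t$ vertices of the block form a pair of mark $i$ with $u$.
\end{itemize}
Choose the marks independently and uniformly at random. Here $D$ is fixed, so $|U|=O(t)$. There are $O(t)$ instances of (M2). Each concerns a binomial variable of mean $4t$, so by Chernoff's inequality it fails with probability at most $e^{-t/2}$.

For (M1), it suffices to consider $h\leq\ell$ sets of size exactly $t$. Identify each of them with $\mathbb Z_t$, and consider the $t^2$ choices $(a+b,a+2b,\dots,a+hb)$ with $a,b\in\mathbb Z_t$. Two of these share at most one vertex. So they succeed independently, each with probability at least $\ell^{-\ell^2}$, and they all fail with probability at most $\exp(-t^2\ell^{-\ell^2})$. There are only $e^{O(t)}$ instances of (M1). Hence suitable marks exist for large $t$, and we fix them.

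\medskip
\noindent\emph{The set $B$.}
Call $S\subseteq U\setminus I_i$ an \emph{$i$-set} if it has exactly one vertex in each $I_m$ with $m\neq i$, every $u\in S$ satisfies $i\in T(u)$, and all pairs in $S$ have mark $i$. For each $i$-set $S$, put into $B_i$ a new vertex whose neighborhood in $U$ is $S$. Make each $B_i$ a clique, and add no other edges. By $(*)$ and (M1), each $B_i$ is nonempty. Properties (a) and (b) hold by construction.

Suppose that $\Gamma$ has an induced $C_4$. Neither $B$ nor $U$ contains an induced $P_3$, so the cycle has two vertices $v,v'$ in $B$ and two vertices $u,u'$ in $U$. If $v$ and $v'$ are adjacent, they lie in the same $B_i$. Then $u$ and $u'$ are adjacent and $i\in T(u)\cap T(u')$, although their labels are opposed. Otherwise $v\in B_i$ and $v'\in B_j$ with $i\neq j$, and the pair $uu'$ has both mark $i$ and mark $j$. Both cases are impossible, so $\Gamma$ is $C_4$-free.

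\medskip
\noindent\emph{Proof of (c).}
Suppose $J$ is such a set, and let $M=\{i : J\cap B_i\neq\emptyset\}$. Then $2\leq|M|\leq D$, and for every $i\notin M$, the set $J$ meets every $i$-set.

Fix $i\notin M$. There is an index $m\neq i$ such that
\begin{equation}\label{eq:full}
\text{each block with a label $(m,T)$, $i\in T$, has fewer than $t$ vertices outside $J$.}
\end{equation}
Otherwise we could choose a block violating~\eqref{eq:full} for each $m\neq i$, and (M1) would give an $i$-set disjoint from $J$.

Since $|M|\geq2$, the set $J$ has a vertex in $B\setminus B_m$. This vertex has a neighbor $u\in I_m$, and $u\notin J$. As $|T(u)|=D+2$, we can choose $j\in T(u)\setminus(M\cup\{i\})$. Note that $j\neq m$.

For each $m'\notin\{m,j\}$, use $(*)$ to find opposed labels $\sigma=(m,T)$ and $\tau=(m',T')$ with $i\in T$ and $j\in T'$. The vertices of $J\cap U(\tau,\sigma)$ are matched to vertices of $U(\sigma,\tau)\setminus J$, so by~\eqref{eq:full} there are fewer than $t$ of them. By (M2), there is then a set $S_{m'}\subseteq U(\tau,\sigma)\setminus J$ of $t$ vertices, each forming a pair of mark $j$ with $u$. Apply (M1) with mark $j$ to the sets $S_{m'}$, and add $u$ to the chosen vertices. We obtain a $j$-set disjoint from $J$, which contradicts $j\notin M$.
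\end{proof}

\begin{theorem}\label{thm:C4}
The jump is unbounded on $C_4$-free graphs.
\end{theorem}

\begin{proof}
Let $D\geq2$, take $\Gamma$ from Lemma~\ref{lem:gadget}, and set $n=D\prod_i|B_i|$ and $K=\ell n$. Replace each vertex of $U$ by a clique of $n$ copies, and each vertex of $B_i$ by a clique of $n/|B_i|\geq D$ copies. Copies of distinct vertices are adjacent if and only if the original vertices are. The resulting graph $G$ is $C_4$-free, since no two vertices of $C_4$ have the same closed neighborhood. Let $B_i^*$, $B^*$ and $U^*$ be the sets of copies of $B_i$, $B$ and $U$. Then $|B_i^*|=n$ and $|B^*|=K$.

For each $m\in[\ell]$, form $n$ disjoint classes, each consisting of one vertex of $B_m^*$ and one copy of each vertex of $I_m$. By~(a), this is a coloring in which all vertices of $B^*$ are dominating. So $K\in S_b(G)$.

By~(b), every vertex of $U^*$ has degree less than $(D+4)n\leq K-D$. Coloring $B^*$ with $n$ colors, which is possible as there are no edges between distinct cliques $B_i^*$, and continuing greedily, we get $\chi(G)\leq K-D$.

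Suppose that $G$ has a b-coloring with $k$ classes, where $K-D<k<K$. Its dominating vertices have degree at least $K-D$, so they lie in $B^*$. At most $K-k<D$ vertices of $B^*$ are not dominating, and thus every vertex of $B$ has a dominating copy. Moreover, each of the $k$ classes meets $B^*$. So some class contains at least two and at most $K-k+1\leq D$ vertices of $B^*$. The vertices of $\Gamma$ with a copy in this class form a stable set that contradicts~(c). Hence $\jump(G)\geq D$.
\end{proof}

\subsection{The trichotomy}

\begin{lemma}\label{lem:H}
If $H$ has none of $C_3$, $C_4$, $C_5$, $2P_2$ and $P_2+2P_1$ as an induced subgraph, then $H=P_4$ or $H$ is an induced subgraph of $K_{1,r}+P_1$ for some $r$.
\end{lemma}

\begin{proof}
Cycles of length at least six contain an induced $2P_2$, so $H$ is a forest. Suppose $H$ contains a path $abcd$ and a further vertex $v$. Then $v$ has at most one neighbor on the path. If it is adjacent to $a$ or $d$, we find an induced $2P_2$, and otherwise we find an induced $P_2+2P_1$. So either $H=P_4$, or each component of $H$ is a star or a single vertex. In the latter case, at most one component has an edge, and if there is such a component, then $H$ has at most one isolated vertex.
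\end{proof}

\begin{theorem}\label{thm:tri}
Let $H$ be a graph.
\begin{enumerate}[(i)]
\item If $H$ is an induced subgraph of $P_4$ or of $P_3+P_1$, then every $H$-free graph is b-continuous.
\item If (i) does not apply, and $H$ is an induced subgraph of $K_{1,r}+P_1$ with $r$ as small as possible, then $r\geq3$ and the largest jump of an $H$-free graph is exactly $r-1$.
\item In all other cases, the jump is unbounded on $H$-free graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), $P_4$-free graphs are b-continuous by~\cite{BDMMV}, or by Theorem~\ref{thm:DH}. Since $P_3=K_{1,2}$, the other case is Theorem~\ref{thm:star} with $r=2$.

In (ii) we have $r\geq3$ because (i) does not apply, and Theorem~\ref{thm:star} gives the upper bound. By the minimality of $r$, the graph $H$ is one of $K_{1,r}$, $K_{1,r}+P_1$ and $(r+1)P_1$. So the graph of Theorem~\ref{thm:sharp} is $H$-free, and it attains the bound.

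In (iii), $H$ contains one of the five graphs of Lemma~\ref{lem:H} as an induced subgraph. We apply Lemma~\ref{lem:crown} if this graph is $C_3$, $C_5$ or $P_2+2P_1$, Lemma~\ref{lem:2P2} if it is $2P_2$, and Theorem~\ref{thm:C4} if it is $C_4$.
\end{proof}

\end{document}
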